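\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{df}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Extensions of $D(4)$-triples]{A $D(4)$-TRIPLE HAS AT MOST TWO EXTENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $D(4)$-triple can be extended to a $D(4)$-quadruple by a larger element in at most two ways. The best earlier bound was eight, and the conjectured value is one. We also show that $N$ positive integers form fewer than $25N^{3/2}$ $D(4)$-pairs, whereas the nonexistence of $D(4)$-quintuples gives the bound $3N^2/8$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{df}
For an integer $n\neq0$, a $D(n)$-$m$-tuple is a set of $m$ positive integers in which $pq+n$ is a square for any two different elements $p,q$. An extension of a $D(n)$-triple $\{a,b,c\}$, $a<b<c$, is an integer $d>c$ for which $\{a,b,c,d\}$ is a $D(n)$-quadruple.
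\end{df}

Every $D(4)$-triple has the regular extension
$$d_+=a+b+c+\frac12\left(abc+\sqrt{(ab+4)(ac+4)(bc+4)}\right).$$
Any other extension is called irregular, and Dujella and Ramasamy \cite{dujram} conjectured that there are none. Filipin \cite{fil} showed that two irregular extensions of a triple cannot form a $D(4)$-pair. Bliznac Trebje\v{s}anin and Filipin \cite{btf} proved the same for any two extensions, that is, they proved that there is no $D(4)$-quintuple. Following the work of Cipu, Fujita and Miyazaki \cite{cfm,fm} on $n=1$, Bliznac Trebje\v{s}anin \cite{bt} then showed that a $D(4)$-triple has at most eight extensions. This is the best bound known to us that holds for all $D(4)$-triples.

For $n=1$ more is known. He, Togb\'e and Ziegler \cite{htz} excluded quintuples, and He and Togb\'e \cite{ht} proved that only finitely many quadruples are irregular. Very recently Dujella, Kazalicki and Slijep\v{c}evi\'c \cite{dks} announced a computer-assisted proof that all $D(1)$-quadruples are regular. Their theorem covers the $D(4)$-quadruples with four even elements,but not those with an odd element.

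We drop the requirement that the two extensions form a pair.

\begin{theorem}\label{main}
A $D(4)$-triple has at most one irregular extension, and hence at most two extensions.
\end{theorem}

The earlier bounds were obtained by counting solutions separately in each class of a system of Pell equations. We use instead the following result, which does not refer to classes and does not assume that $\{a,b,c\}$ is a $D(4)$-triple.

\begin{theorem}\label{large}
Let $a<b<c$ be positive integers and put
$$\mathcal M=\begin{cases}2\cdot10^8\,a^{-1}b^7c^{11}&\text{if }b\geq3a,\\ 3\cdot10^{13}\,b^8c^{16}&\text{if }b<3a,\end{cases}$$
so that $\mathcal M<(4c)^{24}$. There is at most one integer $d\geq\mathcal M$ for which $ad+4$, $bd+4$ and $cd+4$ are all squares.
\end{theorem}

By Tur\'an's theorem and \cite{btf}, $N$ positive integers form at most $3N^2/8$ $D(4)$-pairs. Theorem \ref{large} allows us to lower the exponent.

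\begin{theorem}\label{sparse}
\textup{(i)} A set of $N\geq1$ positive integers contains fewer than $25N^{3/2}$ $D(4)$-pairs.

\textup{(ii)} If $\mathcal A$ and $\mathcal B$ are sets of positive integers and $ab+4$ is a square for all $a\in\mathcal A$, $b\in\mathcal B$, then $\min\{|\mathcal A|,|\mathcal B|\}\leq9$.
\end{theorem}

Doubling all elements shows that Theorem \ref{sparse} also holds with $1$ in place of $4$. In that setting Bugeaud and Gyarmati \cite{bg} gave a quadratic bound in (i), and Batta, Hajdu and Pongr\'acz \cite{bhp} a conditional subquadratic one. In (ii), Gyarmati \cite{gy} gave a bound which grows with the logarithm of the largest element.

Theorem \ref{large} is proved in Sections \ref{sgap} and \ref{srick}. The integrals there are those of Rickert \cite{rick}, and the idea of building them from one solution in order to control another is Bennett's \cite{ben}. We add two things: a gap principle with exponent five, and a sign argument which shows that the resulting linear forms never vanish. A statement of the same kind, for large solutions of a quartic Thue equation belonging to one root, appears in \cite{thue}.

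In Sections \ref{spell}--\ref{snonreg} we show that every irregular extension is at least $\mathcal M$. The comparison of indices, the linear congruence (\ref{lin}) and the descent in Section \ref{snonreg} are adapted from the $D(1)$ arguments of He and Togb\'e, as presented in \cite[Sections 2 and 3]{he}. The use of Lemma \ref{asym} follows an idea described in \cite[Section 1.3]{dks}. Theorem \ref{sparse} is proved in the last section. Computer calculations enter only through the results quoted from \cite{bt}.

We do not prove the conjecture of \cite{dujram}, since one irregular extension $e$ remains possible. Nor does Theorem \ref{main} replace \cite{btf}, which is still needed to see that $d_+e+4$ would not be a square.

\section{Known results about $D(4)$-triples and their extensions}

Let $\{a,b,c\}$, $a<b<c$, be a $D(4)$-triple. Put $r=\sqrt{ab+4}$, $s=\sqrt{ac+4}$, $t=\sqrt{bc+4}$ and
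$$\alpha=\frac{r+\sqrt{ab}}2,\quad \beta=\frac{s+\sqrt{ac}}2,\quad \gamma=\frac{t+\sqrt{bc}}2,$$
$$d_\pm=d_\pm(a,b,c)=a+b+c+\frac{abc\pm rst}2.$$
The positive square roots of $ad_-+4$, $bd_-+4$ and $cd_-+4$ are the integers
$$x_-=\frac{rs-at}2,\qquad y_-=\frac{rt-bs}2,\qquad z_-=\frac{cr-st}2,$$
and $\sqrt{cd_++4}=(cr+st)/2=cr-z_-$. Direct calculation gives
\begin{equation}\label{ident}
sx_-=az_-+2r,\qquad ty_-=bz_-+2r,\qquad rz_-=c+d_--a-b.
\end{equation}

\begin{lemma}[{\cite[Sections 2 and 4]{btf}}]\label{basic}
We have $c\geq a+b+2r$, with equality if and only if $d_-=0$. In that case the triple is called regular, and $s=a+r$, $t=b+r$. Otherwise $0<d_-<c$, the set $\{a,b,d_-\}$ is a $D(4)$-triple, and $c=d_+(a,b,d_-)$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 2.2]{bt}}]\label{b5}
If $\{a,b,c\}$ has an extension $d>d_+$, then $b>10^5$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.3]{bt}}]\label{classes}
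Let $d$ be an extension of $\{a,b,c\}$, and let $x,y,z$ be the positive square roots of $ad+4$, $bd+4$, $cd+4$. There are $d_0\in\{0,d_-\}$, $\lambda\in\{1,-1\}$ and integers $m,n\geq0$ such that
$$x\sqrt c+z\sqrt a=(x_0\sqrt c+z_0\sqrt a)\beta^{2m},\qquad y\sqrt c+z\sqrt b=(y_0\sqrt c+z_0\sqrt b)\gamma^{2n},$$
where $x_0=\sqrt{ad_0+4}$, $y_0=\sqrt{bd_0+4}$ and $z_0=\lambda\sqrt{cd_0+4}$.
\end{lemma}

The statement in \cite{bt} also allows odd exponents, with initial $z$-values $-\lambda t$ and $-\lambda s$, respectively, in place of $\lambda z_-$. These cases take the form above because
\begin{align*}
(r\sqrt c-\lambda t\sqrt a)\beta^{\lambda}&=x_-\sqrt c+\lambda z_-\sqrt a,\\
(r\sqrt c-\lambda s\sqrt b)\gamma^{\lambda}&=y_-\sqrt c+\lambda z_-\sqrt b.
\end{align*}

We will also need an elementary estimate for regular extensions.

\begin{lemma}\label{asym}
Let $\{a,b,f\}$ be a $D(4)$-triple, in any order, and let $g=d_+(a,b,f)$. Put $h=\sqrt{af+4}$ and $\eta=(h+\sqrt{h^2-4})/2$. Then $h\geq3$,
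$$af+1<\eta^2<af+2\qquad\text{and}\qquad \eta^2b<g<\eta^2(b+3).$$
\end{lemma}
\begin{proof}
The integer $h$ exceeds $2$, and $\eta^2+\eta^{-2}=af+2$. Moreover,
$$g-\eta^2b=a+f+\frac h2\left(\sqrt{(ab+4)(fb+4)}-b\sqrt{af}\right).$$
By squaring, the expression in parentheses lies between $0$ and $2(a+f)/\sqrt{af}$. As $h<2\sqrt{af}$, we get $0<g-\eta^2b<3(a+f)\leq3(af+1)<3\eta^2$.
\end{proof}

\section{A gap principle}\label{sgap}

In this section and the next, $a<b<c$ and $d<e$ are arbitrary positive integers such that $pd+4$ and $pe+4$ are squares for each $p\in\{a,b,c\}$. We write
$$\sigma_1=a+b+c,\qquad \sigma_2=ab+ac+bc,\qquad \sigma_3=abc,$$
$$V=(b-a)(c-a)(c-b)<bc^2.$$
Let $R(w)=Aw^2+Bw+C$ be the polynomial with
$$R(p)=\sqrt{(pd+4)(pe+4)},\qquad p\in\{a,b,c\}.$$
These three values are integers, so $VA$, $VB$ and $VC$ are integers.

For a function $F$ put
$$\langle F\rangle=\frac1\pi\int_{4/e}^{4/d}F(\xi)\sqrt{(4/d-\xi)(\xi-4/e)}\,\mathrm d\xi .$$
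Then $\langle1\rangle=2(1/d-1/e)^2<2/d^2$ and $\langle\xi\rangle=(2/d+2/e)\langle1\rangle$. The Stieltjes transform of the semicircle density gives, for $w>0$,
$$\sqrt{(dw+4)(ew+4)}=\sqrt{de}\left(w+\frac2d+\frac2e-\Big\langle\frac1{w+\xi}\Big\rangle\right).$$
Let $G=(a+\xi)(b+\xi)(c+\xi)$ and $H=(G-\sigma_3)/\xi$. The quadratic polynomial in $w$ which agrees with $1/(w+\xi)$ at $a,b,c$ is
$$\frac{(w-a)(w-b)(w-c)+G}{(w+\xi)G}.$$
Its leading coefficient is $1/G$ and its constant term is $H/G$. Therefore
\begin{equation}\label{AC}
A=-\sqrt{de}\,\langle1/G\rangle,\qquad C=\sqrt{de}\left(\frac2d+\frac2e-\langle H/G\rangle\right).
\end{equation}

\begin{lemma}\label{gap3}
We have $A\neq0$ and $4c^2e>a^2d^3$.
\end{lemma}
\begin{proof}
By (\ref{AC}), $A<0$. Hence $1/(bc^2)<1/V\leq|A|<2\sqrt{de}/(abcd^2)$.
\end{proof}

To go beyond the exponent three we consider the number
$$W=C+(\sigma_3d+\sigma_2)A.$$

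\begin{lemma}\label{Wnonzero}
If $d\geq768b^3c^7$, then $W\neq0$.
\end{lemma}
\begin{proof}
Put $T=A^2>0$, $\rho=\sigma_3d+\sigma_2$ and $P=\sigma_1\sigma_3$, and suppose that $C=-\rho A$. There is a rational number $E$ such that
$$R(w)^2-(dw+4)(ew+4)=(w-a)(w-b)(w-c)(Tw+E).$$
Comparison of coefficients gives
\begin{align*}
\sigma_3E&=16-\rho^2T,& 4(d+e)&=-2\rho AB-\sigma_2E+\sigma_3T,\\
2\sigma_3AB&=16-(\rho^2+P)T,& de&=B^2-(2\rho+\sigma_2)T+\sigma_1E.
\end{align*}
We insert these expressions, together with $\sigma_3d=\rho-\sigma_2$, into the identity $4\sigma_3^2(d^2-d(d+e)+de)=0$. The result is
\begin{multline*}
T\left((\sigma_2^2-3P)\rho^2+(P\sigma_2-9\sigma_3^2)\rho+P^2-3\sigma_2\sigma_3^2\right)+\frac{256}T\\
=12\rho^2+8\sigma_2\rho+12\sigma_2^2-32P.
\end{multline*}
In terms of the integers
$$X=3\rho+\sigma_2,\qquad I=\sigma_2^2-3P,\qquad J=2\sigma_2^3-9P\sigma_2+27\sigma_3^2,$$
nine times this equation reads
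\begin{equation}\label{runge}
(TI-12)X^2-TJX+\frac{(TI-48)^2}T=0.
\end{equation}
Here $J<81b^3c^3$. Also $I\geq1$, because $2I$ is the sum of the squared differences of $ab$, $ac$, $bc$.

If $TI\geq48$, then (\ref{runge}) implies $\frac34TIX\leq TJ$, so $X<108b^3c^3$. If $TI<48$, we multiply (\ref{runge}) by $TV^4$. Since $TV^2$ is an integer, $X$ divides the positive integer $V^4(48-TI)^2$, so $X<2304b^4c^8$. Both conclusions contradict $X>3bcd\geq2304b^4c^8$.
\end{proof}

\begin{proposition}\label{gap5}
If $d\geq768b^3c^7$, then $\sqrt e>d^{5/2}/(256bc^2)$.
\end{proposition}
\begin{proof}
From (\ref{AC}) and $\sigma_3/G=1-\xi H/G$ we get
$$\frac W{\sqrt{de}}=\frac6e-\frac{2d}{e^2}+\Big\langle(\xi d-1)\frac HG-\frac{\sigma_2}G\Big\rangle .$$
Let $\tau=\sigma_2/\sigma_3<2$. As $1-\tau\xi\leq\sigma_3/G\leq1/(1+\tau\xi)$, both $H/G$ and $\sigma_2/G$ lie in $[\tau-\tau^2\xi,\tau]$. We have $\tau^2\xi<16/d$ and $|\xi d-1|\leq3$, so the function in brackets differs from $(\xi d-2)\tau$ by less than $64/d$. Furthermore, $0<\langle\xi d-2\rangle<4/(de)$. It follows that
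$$|W|<7\sqrt{d/e}+128\sqrt{e/d^5}.$$
By Lemma \ref{gap3}, the first term is less than $14c/d<1/(2V)$. By Lemma \ref{Wnonzero}, $|W|\geq1/V$. So the second term exceeds $1/(2V)$, which proves the claim.
\end{proof}

\section{Signs in Rickert's construction}\label{srick}

Assume that $d>100$ and fix an integer $k\geq1$. Let $\nu=1$ if $b<3a$ and $k$ is even, and let $\nu=0$ otherwise. Put
$$n_a=n_c=k+1,\qquad n_b=k+1-\nu,\qquad N=n_a+n_b+n_c,$$
$$\Pi=(ac)^{k+1}b^{n_b},\qquad D=(b-a)^{k+n_b}(c-b)^{k+n_b}(c-a)^{2k+1}.$$
With $\phi(u)=(d+4u)^{k+1/2}$, and with $p,q$ running over $\{a,b,c\}$, define
$$\varrho_p=\operatorname*{Res}_{u=1/p}\frac{\phi(u)}{\prod_q(qu-1)^{n_q}},\qquad Y_p=\sqrt{e+4/p},\qquad L=\sum_pY_p\varrho_p.$$
If $\Phi=\varrho_a+\varrho_b+\varrho_c$, then
\begin{equation}\label{three}
L=Y_b\Phi+(Y_a-Y_b)\varrho_a-(Y_b-Y_c)\varrho_c.
\end{equation}

\begin{lemma}\label{integer}
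The number $4^kDL$ is an integer.
\end{lemma}
\begin{proof}
The substitution $u=1/w$ shows that $\varrho_p$ is the residue at $w=p$ of
$$-w^{N-k-5/2}(dw+4)^{k+1/2}\prod_q(q-w)^{-n_q}.$$
So it is a sum of terms
$$\pm\binom{N-k-\frac52}{i}\binom{k+\frac12}{j}p^{N-k-\frac52-i}d^j(pd+4)^{k+\frac12-j}\prod_{q\neq p}\binom{-n_q}{h_q}(p-q)^{-n_q-h_q}$$
with $i+j+\sum h_q=n_p-1\leq k$. The series $\sqrt{1+4w}$ has integer coefficients, so $4^{i+j}$ clears the denominators of the first two binomial coefficients. Also $N-k-3\geq k\geq i$. Hence $4^kD\varrho_p$ is an integer multiple of $\sqrt{p(pd+4)}$. Finally, $Y_p\sqrt{p(pd+4)}=R(p)$ is an integer.
\end{proof}

Put $\delta=1/a-1/c$, $\delta_a=1/a-1/b$ and $\delta_c=1/b-1/c$.

\begin{lemma}\label{signs}
The numbers $\Phi$ and $-\varrho_c$ have the sign $(-1)^{k+n_b}$, and $\varrho_a$ has the sign $(-1)^k$. For $p\in\{a,c\}$ we have
$$|\Phi|\leq\frac{4^{N-1}d^{k+3/2-N}}{2\Pi},\qquad |\varrho_p|\leq\frac{10^kd^{k+1/2}}{\Pi\,\delta^{k+1}\delta_p^{k+n_b}}.$$
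Moreover, $L\neq0$.
\end{lemma}
\begin{proof}
The number $\Pi\Phi$ is a divided difference of $\phi$ of order $N-1$. So for some $\zeta>0$,
$$\Pi\Phi=\binom{k+1/2}{N-1}4^{N-1}(d+4\zeta)^{k+3/2-N}.$$
The binomial coefficient has the sign $(-1)^{N-k}=(-1)^{k+n_b}$, and its absolute value is at most $\binom{k+1/2}{k+1}\leq\frac12$. This proves the claims on $\Phi$.

Let $\epsilon_a=4/(d+4/a)$ and $\epsilon_c=-4/(d+4/c)$. For $p\in\{a,c\}$ let $\kappa_p$ be the coefficient of $v^k$ in
$$F_p(v)=(1-\epsilon_pv)^{k+1/2}(1-v/\delta)^{-k-1}(1-v/\delta_p)^{-n_b}.$$
Writing $u=1/a-v$ and $u=1/c+v$, respectively, we find
\begin{equation}\label{res}
\varrho_a=\frac{(-1)^k\phi(1/a)\kappa_a}{\Pi\,\delta^{k+1}\delta_a^{n_b}},\qquad
\varrho_c=\frac{(-1)^{k+1+n_b}\phi(1/c)\kappa_c}{\Pi\,\delta^{k+1}\delta_c^{n_b}}.
\end{equation}
The coefficient of $v^j/j$ in $\log F_p(v)$ is
\begin{equation}\label{logc}
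(k+1)\delta^{-j}+n_b\delta_p^{-j}-(k+\tfrac12)\epsilon_p^j.
\end{equation}
Since $|\epsilon_p|<1<\delta^{-1}<\delta_p^{-1}$, it is positive and less than $(3k+3)\delta_p^{-j}$. Exponentiating, we get $0<\kappa_p\leq\binom{4k+2}k\delta_p^{-k}$. By induction $\binom{4k+2}k\leq6(256/27)^{k-1}$, so $\binom{4k+2}k\phi(1/p)\leq10^kd^{k+1/2}$. The claims on $\varrho_a$ and $\varrho_c$ now follow from (\ref{res}).

Note that $Y_a>Y_b>Y_c$. If $n_b$ is even, the three terms in (\ref{three}) have the same sign, and $L\neq0$.

If $n_b$ is odd, then $b\geq3a$ and $n_b=k+1$ by the choice of $\nu$. In this case $\delta_a>2\delta_c$, so $\delta_c^{-j}-\delta_a^{-j}>1$. Thus (\ref{logc}) is larger for $p=c$ than for $p=a$, and $\kappa_a<\kappa_c$. Using $|Y_p-Y_b|=4\delta_p/(Y_p+Y_b)$, we obtain
$$\frac{(Y_a-Y_b)|\varrho_a|}{(Y_b-Y_c)|\varrho_c|}<\left(1+\frac4d\right)^{k+1/2}\left(\frac{\delta_c}{\delta_a}\right)^k<1.$$
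So the third term in (\ref{three}) outweighs the second. It has the same sign as the first, and again $L\neq0$.
\end{proof}

\begin{proposition}\label{step}
Let $S_k=8\cdot40^kb^{3k}c^{3k+1}d^{k+1/2}$. If $\sqrt e\geq S_k$, then
$$\sqrt e>\frac{a^{k+1}d^{2k+3/2-\nu}}{32\cdot256^kb^kc^{3k+1-\nu}}.$$
\end{proposition}
\begin{proof}
The quotient $D/(\Pi\,\delta^{k+1}\delta_p^{k+n_b-1})$ equals
\begin{align*}
(b-a)(c-b)^{k+n_b}(c-a)^kb^{k-1}a^{k+n_b-1}&\quad\text{for }p=a,\\
(c-b)(b-a)^{k+n_b}(c-a)^kb^{k-1}c^{k+n_b-1}&\quad\text{for }p=c.
\end{align*}
Both numbers are less than $b^{3k}c^{3k+1}$. Also $|Y_p-Y_b|<2\delta_p/\sqrt e$. By Lemma \ref{signs}, the last two terms of (\ref{three}) therefore contribute less than $S_k/(2\sqrt e)\leq\frac12$ to $4^kD|L|$.

Lemmas \ref{integer} and \ref{signs} give $4^kD|L|\geq1$. Since $Y_b<2\sqrt e$ and $D/\Pi<a^{-k-1}b^kc^{3k+1-\nu}$, it follows that
$$\frac12<4^kDY_b|\Phi|<16\cdot256^k\,\frac{b^kc^{3k+1-\nu}\sqrt e}{a^{k+1}d^{2k+3/2-\nu}},$$
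as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Suppose that there are two solutions $e>d\geq\mathcal M$. In both cases of the theorem we have $ad\geq2\cdot10^8b^7c^{11}$. So Proposition \ref{gap5} applies, and it gives $\sqrt e>S_1$ because $d>81920b^4c^6$.

The lower bound in Proposition \ref{step} is at least $S_{k+1}$ exactly when
\begin{equation}\label{chain}
a^{k+1}d^{k-\nu}\geq10240^{k+1}b^{4k+3}c^{6k+5-\nu}.
\end{equation}
If $\nu=0$, this follows from $(ad)^k\geq(10240^2b^7c^{11})^k$. If $\nu=1$, then $k\geq2$, $a>b/3$ and
$$d^{k-1}\geq(30720^3b^8c^{16})^{k-1}\geq30720^{k+1}b^{3k+2}c^{6k+4},$$
so (\ref{chain}) holds again. By induction $\sqrt e>S_k$ for every $k$, which is impossible.
\end{proof}

\section{Indices and congruences in the Pell equations}\label{spell}

Let $p<q$ be a $D(4)$-pair and $\omega=\sqrt{pq+4}$. Let $X_0>0$ and $Y_0$ be integers with $X_0^2=pf+4$ and $Y_0^2=qf+4$ for some integer $f\geq0$. For $j\in\mathbb Z$ define rational numbers $X_j$, $Y_j$ by
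$$X_j\sqrt q+Y_j\sqrt p=(X_0\sqrt q+Y_0\sqrt p)\left(\frac{\omega+\sqrt{pq}}2\right)^j.$$
Then $2X_{j\pm1}=\omega X_j\pm pY_j$, $2Y_{j\pm1}=\omega Y_j\pm qX_j$ and $qX_j^2-pY_j^2=4(q-p)$. Consequently
\begin{gather}
X_{j+1}-X_{j-1}=pY_j,\qquad Y_{j+1}-Y_{j-1}=qX_j,\label{diff}\\
Y_{j+1}Y_{j-1}=Y_j^2-q(q-p).\label{prod}
\end{gather}
The numbers $X_1$, $Y_1$ are integers by parity, so all $X_j$, $Y_j$ are integers. All $X_j$ are positive, and $Y_j$ increases from $-\infty$ to $\infty$. From (\ref{diff}) we get $Y_{2i}\equiv Y_0$ and $X_{2i+1}\equiv X_1+ipY_0\pmod q$. Summation gives
\begin{equation}\label{cong}
Y_{2j}\equiv Y_0+q\,\frac{j\omega X_0+j^2pY_0}2\pmod{q^2}.
\end{equation}

Both $(X_{2j})$ and $(Y_{2j})$ satisfy the recurrence $P_{j+1}=(2+\kappa)P_j-P_{j-1}$ with $\kappa=pq$. We will compare such sequences as follows.

\begin{lemma}\label{compare}
Let $(P_j)$ and $(Q_j)$ satisfy this recurrence with parameters $0<\kappa<\kappa'$, respectively. If $P_0=Q_0$ and $|P_0|<P_1\leq Q_1$, then both sequences increase for $j\geq0$, and $P_j<Q_j$ for $j\geq2$.
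\end{lemma}
\begin{proof}
Use induction, noting that the second differences of $P_j$ and $Q_j-P_j$ are $\kappa P_j$ and $\kappa'(Q_j-P_j)+(\kappa'-\kappa)P_j$.
\end{proof}

From now until the end of Section \ref{snonreg}, $d$ is an irregular extension of a $D(4)$-triple $\{a,b,c\}$, and the notation is that of Lemma \ref{classes}. Let $(v_j)$ and $(w_j)$ be the sequences $(Y_j)$ for the pairs $\{a,c\}$ and $\{b,c\}$, with initial values $(x_0,z_0)$ and $(y_0,z_0)$. Thus $z=v_{2m}=w_{2n}$.

\begin{lemma}\label{indices}
We have $b>10^5$, $2\leq n<m<2n$, $ac<(b/a)^n$ and $d>a(bc)^{2n-1}$. If $d_0>0$ and $\lambda=1$, then $d>d_-(bc)^{2n}$.
\end{lemma}
\begin{proof}
If $d_0=d_-$, then (\ref{ident}) gives
$$v_2=cr+\lambda z_-+\frac{1+\lambda}2acz_-,\qquad w_2=cr+\lambda z_-+\frac{1+\lambda}2bcz_-.$$
If $d_0=0<d_-$, then $v_2=2\lambda+c(s+\lambda a)$ and $w_2=2\lambda+c(t+\lambda b)$. Here $c>a+b+2r$, so $s>a+r$ and $s+t<c$. The latter inequality implies $t-s>b-a$.

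In all cases, therefore,
$$\sqrt{cd_++4}=cr-z_-\leq v_2\leq w_2,$$
and $v_2=w_2$ only if both are equal to $\sqrt{cd_++4}$. As $d>c>d_0$, we have $m,n\geq1$. Since $d\neq d_+$, Lemma \ref{compare} yields $d>d_+$ and $m>n$. Lemma \ref{b5} then gives $b>10^5$.

For $p\in\{a,b\}$ the function $Z_p(u)=z_0\cosh u+\sqrt{z_0^2+4c/p-4}\,\sinh u$ is increasing, and $Z_a(u)>Z_b(u)$ for $u>0$. From $z=Z_a(2m\log\beta)=Z_b(2n\log\gamma)$ we get $\beta^m<\gamma^n$. As $\gamma<c<\beta^2$, it follows that $m<2n$, and so $n\geq2$. Also
$$ac<\beta^{2(m-n)}<(\gamma/\beta)^{2n}<(b/a)^n.$$

Finally, the recurrence gives $z\geq(bc+1)^{n-1}w_2$, whence $cd>(bc)^{2n-2}w_2^2$. We always have $w_2^2>abc^2$. If $d_0>0$ and $\lambda=1$, then $w_2^2>(bc)^2cd_-$.
\end{proof}

\begin{proposition}\label{small}
If $d<\mathcal M$, then $n\leq5$ and $b>10a$. If in addition $d_0>0$ and $\lambda=1$, then $n\leq4$.
\end{proposition}
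\begin{proof}
We use Lemma \ref{indices} throughout. If $b<3a$, then $3^n>10^{10}/3$, so $n\geq20$ and $d>(bc)^{39}>\mathcal M$. Hence $b\geq3a$ and
$$ad<2\cdot10^8b^7c^{11}<b^9c^{11}/50.$$
This forces $n\leq5$, and then $(b/a)^5>10^5$.

Suppose that $d_0>0$, $\lambda=1$ and $n=5$. Lemmas \ref{basic} and \ref{asym} give $ad_-\geq5$ and $c<(ad_-+2)(b+3)<2abd_-$. Then $ad>ad_-(bc)^{10}>b^9c^{11}/2$, a contradiction.
\end{proof}

\section{Extensions of regular triples}

\begin{theorem}\label{reg}
Every irregular extension $d$ of a regular $D(4)$-triple satisfies $d\geq\mathcal M$.
\end{theorem}
\begin{proof}
Here $d_0=0$, so (\ref{diff}) for the pair $\{b,c\}$ gives $y\equiv2\pmod b$. Consider the sequences $(X_j)$, $(Y_j)$ for the pair $\{a,b\}$ with $(X_0,Y_0)=(x,y)$. All $Y_{2j}$ are congruent to $2$ modulo $b$.

Let $-2l\leq0$ be the least even index with $Y_{-2l}>0$. If $Y_{-2l}\neq2$, then
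$$Y_{-2l}Y_{-2l-2}\leq(b+2)(2-b)<-b(b-a),$$
contrary to (\ref{prod}). So $X_{-2l}=Y_{-2l}=2$, that is,
$$x\sqrt b+y\sqrt a=(2\sqrt b+2\sqrt a)\alpha^{2l}.$$
Thus $x=P_l=Q_m$, where
\begin{align*}
P_j&=2\cosh(2j\log\alpha)+2\sqrt{a/b}\,\sinh(2j\log\alpha),\\
Q_j&=2\cosh(2j\log\beta)+2\lambda\sqrt{a/c}\,\sinh(2j\log\beta).
\end{align*}
Since $\sqrt{a/b}>\lambda\sqrt{a/c}$, we get $\alpha^l<\beta^m$. On the other hand, $P_0=Q_0=2$ and
$$P_1=2+a(b+r)\leq2+a(c+\lambda s)=Q_1.$$
Lemma \ref{compare}, with $\kappa=ab$ and $\kappa'=ac$, gives $l>m$. Therefore
$$ab<\alpha^2<(\beta/\alpha)^{2m}<(c/b)^m.$$

If $d<\mathcal M$, then Proposition \ref{small} gives $m\leq9$ and $b>10a$, so $c=a+b+2r<2b$. We obtain $ab<2^9$, which contradicts $b>10^5$.
\end{proof}

\section{Extensions of non-regular triples}\label{snonreg}

\begin{theorem}\label{nonreg}
Every irregular extension $d$ of a non-regular $D(4)$-triple satisfies $d\geq\mathcal M$.
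\end{theorem}
\begin{proof}
Assume that $d<\mathcal M$, so that Proposition \ref{small} applies. From $v_{2m}=w_{2n}$ and (\ref{cong}) we have
\begin{equation}\label{maincong}
\frac{nty_0+n^2bz_0}2\equiv\frac{msx_0+m^2az_0}2\pmod c.
\end{equation}

\textbf{Case I:} $d_0=0$. By (\ref{maincong}) there is an integer $K$ with
$$bn^2-am^2+\lambda(nt-ms)=Kc.$$
If $K=0$, then $bn^2-am^2$ divides
$$(nt)^2-(ms)^2=c(bn^2-am^2)-4(m^2-n^2).$$
This is impossible, because $0<4(m^2-n^2)\leq224<n^2(b-4a)<bn^2-am^2$. So $K\neq0$.

Apply Lemma \ref{asym} with $f=d_-$ and $g=c$, and put $\theta=1/\eta$. We have $0<\theta^2c-b<3$, hence $|t^2-\theta^2c^2|<3c$. So $|b/c-\theta^2|$ and $|t/c-\theta|$ are both less than $3\cdot10^{-5}$. From $c>(a+1)b$ we also get $a/c<10^{-5}$ and $s/c<b^{-1/2}<0.00317$. Therefore
$$|n^2\theta^2+\lambda n\theta-K|<(3n^2+3n+m^2)10^{-5}+0.00317m.$$
The right hand side is less than $0.017$ for $n\leq3$, and less than $0.031$ for $n\leq5$.

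If $\lambda=-1$, then $K\neq0$ requires $n\theta>1.6$. This leaves only $h=3$, $n=5$, where $n^2\theta^2-n\theta=1.737\ldots$ is too far from an integer.

If $\lambda=1$, then $K\neq0$ requires $n\theta>0.6$. The table lists $n^2\theta^2+n\theta$, rounded to three decimals, for all such pairs $(h,n)$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$h$&$3$&$4$&$5$&$6$&$7$&$8$\\ \hline
$n=2$&$1.348$&&&&&\\
$n=3$&$2.459$&$1.450$&$1.018$&&&\\
$n=4$&$3.862$&$2.221$&$1.532$&$1.157$&&\\
$n=5$&$5.557$&$3.135$&$2.133$&$1.594$&$1.262$&$1.038$\\ \hline
\end{tabular}
\end{center}
No entry is close enough to an integer.

\textbf{Case II:} $d_0=d_->0$. Put $\Delta=m-n$, so $1\leq\Delta\leq n-1$. By (\ref{ident}), congruence (\ref{maincong}) becomes
$$z_-\,\frac{b(n+\lambda n^2)-a(m+\lambda m^2)}2\equiv r\Delta\pmod c.$$
We multiply by $\lambda z_-$ and use $z_-^2\equiv4$ and $rz_-\equiv d_--a-b\pmod c$. This gives
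\begin{equation}\label{lin}
bP-aQ-\lambda\Delta d_-=Kc,\qquad K\in\mathbb Z,
\end{equation}
where $P=2n(n+\lambda)+\lambda\Delta$ and $Q=2m(m+\lambda)-\lambda\Delta$. The possible pairs $(P,Q)$ are the following.
\begin{center}\small
\begin{tabular}{|c|l|l|}
\hline
$n$&$\lambda=1$&$\lambda=-1$\\ \hline
$2$&$(13,23)$&$(3,13)$\\
$3$&$(25,39),(26,58)$&$(11,25),(10,42)$\\
$4$&$(41,59),(42,82),(43,109)$&$(23,41),(22,62),(21,87)$\\
$5$&&$(39,61),(38,86),(37,115),(36,148)$\\ \hline
\end{tabular}
\end{center}
In each case $Q<5P$, so $bP-aQ>bP/2$. Also $\Delta d_-<4c/b<c$, and hence $K\geq0$.

If $K\geq1$, put $f=d_-$, $g=c$ and $K'=K$. Then $Kc<43b+4c/b$, so $K'g<44b$.

If $K=0$, then $\lambda=1$ and $\Delta d_-=bP-aQ$. Since $P\geq13\Delta$, we get $d_->6b>a+b+2r$. Lemma \ref{basic}, applied to $\{a,b,d_-\}$, gives a $D(4)$-triple $\{a,b,f\}$ with $d_-=d_+(a,b,f)$. Put $g=d_-$ and $K'=\Delta$. Again $K'g<44b$.

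In both cases Lemma \ref{asym} yields $K'\eta^2<44$, so $h\leq6$ and $af\leq32$. By (\ref{lin}) we have $|bP-K'g|\leq32Q+128$, and by Lemma \ref{asym} we have $|K'g-K'\eta^2b|<132$. Thus
\begin{equation}\label{near}
|P-K'\eta^2|<(32Q+260)10^{-5}<0.05.
\end{equation}
For $h=3,4,5,6$ the values of $\eta^2$ are $6.8541\ldots$, $13.9282\ldots$, $22.9564\ldots$ and $33.9705\ldots$. Among their positive multiples below $44$, only the last two of these numbers lie within $0.05$ of an integer. So $P=23$ or $P=34$. The value $34$ does not occur. If $P=23$, then $Q=41$, and the middle term of (\ref{near}) is less than $0.02$, whereas $23-\eta^2>0.04$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{reg} and \ref{nonreg}, every irregular extension is at least $\mathcal M$. By Theorem \ref{large}, there is at most one such extension.
\end{proof}

\section{$D(4)$-pairs in an arbitrary set}

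\begin{proof}[Proof of Theorem \ref{sparse}]
(i) There are fewer than $\frac12\min\{N,15\}^2<2N^{3/2}$ pairs $p<q$ with $q\leq15$. We divide the remaining $D(4)$-pairs $p<q$ into $14$ classes. The first class consists of those with $q\geq(4p)^{24}$. The others satisfy $\log4q<25\log4p$, and we classify them by the value of
$$\iota(q)-\iota(p)\in\{0,1,\dots,12\},\qquad\text{where }\iota(p)=\left\lfloor\frac{\log\log4p}{\log(4/3)}\right\rfloor.$$

We claim that there are no $a<b<c<d<e$ for which all six pairs in $\{a,b,c\}\times\{d,e\}$ belong to one class. For the first class this is Theorem \ref{large}. In any other class we would have $\iota(a)=\iota(c)$ and $\iota(d)=\iota(e)$, so both $c/a$ and $e/d$ would be less than $(4d)^{1/3}$. Lemma \ref{gap3} would then give $d^2<4(c/a)^2(e/d)<16d$, contrary to $d\geq16$.

We finish with the counting argument of K\H{o}v\'ari, S\'os and Tur\'an. Fix a class with $E$ pairs, and let $E_p$ of them have smaller element $p$. By the claim, $\sum_p\binom{E_p}2\leq2\binom N2$. Since $E\leq N^2/2$, the Cauchy--Schwarz inequality gives $E^2\leq N\sum_pE_p^2\leq\frac52N^3$. Hence the total number of pairs is less than $(2+14\sqrt{5/2})N^{3/2}<25N^{3/2}$.

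(ii) Suppose that $a_1<\dots<a_{10}$ lie in $\mathcal A$ and $b_1<\dots<b_{10}$ lie in $\mathcal B$. Theorem \ref{large} gives $b_9<(4a_3)^{24}$ and $a_9<(4b_3)^{24}$.

Put $\mu=2a_5/a_3$. Lemma \ref{gap3}, applied to $a_3,a_4,a_5$, gives $b_{i+1}/\mu>(b_i/\mu)^3$, and so $b_9>(b_5/\mu)^{81}$. In the same way $a_9>(a_5/\mu')^{81}$, where $\mu'=2b_5/b_3$. Multiplying, we obtain
$$(a_3b_3/4)^{81}<(16a_3b_3)^{24},$$
whence $a_3b_3<32$. But each of the five numbers $a_1b_1<a_2b_1<a_3b_1<a_3b_2<a_3b_3$ has the form $j^2-4$ with $j\geq3$, so $a_3b_3\geq45$. This contradiction completes the proof.
\end{proof}

\end{document}
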